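\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hu}{\widehat u}
\newcommand{\ho}{\widehat\omega}
\newcommand{\hl}{\widehat\lambda}

\begin{document}

\begin{center}
{\Large\bf Certified peakon and periodic peakon solutions of nonlinear dispersive equations via deep learning}\\[0.1in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Physics-informed neural networks (PINNs) have been observed to reproduce peakons, but the available error bound for the Camassa-Holm (CH) equation requires a smooth solution. We determine when the method is valid for peakons. For the CH, Degasperis-Procesi, Novikov and generalized $b$-family equations, a loss based on the usual residual can be made arbitrarily small, and it bounds the error linearly with a constant independent of the network. For the modified CH (mCH), mCH-CH, mCH-Novikov and generalized mCH equations, the same loss has a positive infimum. For these equations, the least mean square residual of a network with bounded slope that is $\delta$-close to the periodic peakon is of exact order $\delta^{-3}$. We then give a crest-fitted scheme with a linear error bound for every equation $\omega_t+f(u,u_x)\omega+(g(u,u_x)\omega)_x=0$, $\omega=u-u_{xx}$. For analytic $f,g$, minimizers of its sampled loss converge to any collision-free multi-peakon at the rate $e^{-\gamma\sqrt W}+h$, where $W$ is the width and $h$ is the sample spacing.
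\end{abstract}

{\it Key words:} Nonlinear dispersive equation; peakon; periodic peakon; physics-informed neural networks; a posteriori error bound

\section{Introduction}

The Camassa-Holm (CH) equation~\cite{ch} is an integrable shallow water model whose solitary waves, called {\it peakons}, have a corner at the crest. Waves of the same shape solve the Degasperis-Procesi (DP) equation~\cite{dp}, the Novikov equation~\cite{nov} and the modified CH (mCH) equation~\cite{tri,mchp}. Anco and Recio~\cite{ar} placed all of these in one family with two arbitrary functions, and showed that each member has multi-peakon weak solutions.

A physics-informed neural network (PINN)~\cite{raissi} is trained by minimizing the residual of a differential equation. Wang and Yan~\cite{wy} applied PINNs to the peakons and periodic peakons of eight equations, and reported $L^2$ errors between $1.31\times10^{-2}$ and $8.47\times10^{-2}$. Further computations appear in~\cite{sgnn}. The closest theorem is due to Bai, Koley, Mishra and Molinaro~\cite{bai}. They bound the PINN error for $C^3$ solutions of the CH equation, and point out that their bound does not apply to peakons. Error bounds are also known for generalized KdV equations~\cite{fmv} and for shocks of conservation laws~\cite{wpinn,cao,ln}. We know of none for a peakon.

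In this paper we study the periodic Cauchy problem for the whole family of~\cite{ar},
\begin{equation}\label{pde}
\left\{\begin{array}{l}
\omega_t+f(u,u_x)\omega+\big(g(u,u_x)\omega\big)_x=0,\quad \omega=u-u_{xx},\quad (x,t)\in Q:=\T\times[0,T],\\[4pt]
u(x,0)=u_0(x),\quad x\in\T:=\mathbb R/\ell\mathbb Z,
\end{array}\right.
\end{equation}
where $f,g\in C^\infty(\mathbb R^2)$. It includes the following models.
\begin{itemize}
\item[i)] The generalized $b$-family, $g=u^k$, $f=(b-k)u^{k-1}u_x$. The pairs $(k,b)=(1,2),(1,3),(2,3)$ give the CH, DP and Novikov equations.
\item[ii)] The generalized mCH equation, $g=(u^2-u_x^2)^k$, $f=0$. The mCH equation has $k=1$.
\item[iii)] Their finite combinations
\begin{equation}\label{comb}
g=\sum_{k\ge1}\alpha_k(u^2-u_x^2)^k+\sum_{k\ge1}\beta_ku^k,\qquad f=\sum_{k\ge1}\beta_k(b-k)u^{k-1}u_x .
\end{equation}
These contain the mCH-CH and mCH-Novikov equations, and every other equation tested in~\cite{wy}.
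\end{itemize}
For each $a\neq0$, the equations (\ref{comb}) have the periodic peakon $u=U(x-ct)$, where
\begin{equation}\label{pp}
U(x)=a\,\frac{\cosh(x-\ell/2)}{\cosh(\ell/2)}\quad(0\le x\le\ell),\qquad
c=\frac1{2s}\int_{-s}^{s}g(a,v)\,dv,\qquad s=a\tanh\frac\ell2 .
\end{equation}
We prove three results.
\begin{itemize}
\item If $g$ does not depend on $u_x$, the usual residual gives a loss that can be driven to zero and that bounds the error linearly. This holds for every solution whose momentum $\omega$ is a bounded measure, with no sign condition (Theorem~\ref{t1}).
\item If some $\alpha_k\ne0$ in (\ref{comb}), this loss has a positive infimum for peakon data. The residual must diverge as a network with bounded slope approaches (\ref{pp}), and we find the exact rate in every $L^p$ (Theorem~\ref{t2}). Together with Theorem~\ref{t1}, this classifies the family (\ref{comb}).
\item A scheme that also learns the crest positions has a linear error bound for all $f$ and $g$. For analytic $f,g$ it reaches any prescribed accuracy for collision-free multi-peakons (Theorem~\ref{t3}). This covers the families (\ref{comb}) and (\ref{pde}), which were left for future work in~\cite{wy}.
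\end{itemize}

Several ingredients come from earlier work. The $W^{1,1}$ comparison in Theorem~\ref{t1} follows the uniqueness proof of Constantin and Molinet~\cite{cm}; the new step makes the constant independent of the network. The growth of the $L^2$ residual of a smoothed shock is known for conservation laws~\cite{cg,otmani}. Our lower bound concerns a nonlocal third-order equation and assumes no profile for the network. Gao and Liu studied the collision of mCH characteristics and the order-preserving kernel estimate that we use~\cite{gl2}. They also studied sticky peakons and showed that weak mCH solutions are not unique~\cite{gl1}. Networks with a learned shock position are analysed in~\cite{ln}. An mCH crest is not a classical shock, since the characteristic speeds on its two sides agree and differ from $c$. Our scheme therefore contains an additional condition at each crest.

Sec.~2 defines the two schemes. Sec.~3 states and proves the theorems, one class of equations at a time. Sec.~4 discusses their scope, and two auxiliary lemmas are proved in Appendix~A.

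\section{The PINN deep learning schemes for Eq.~(\ref{pde})}

Norms are taken in the space variable unless a domain is shown, and $\|\cdot\|_{\cM}$ is the total variation of a measure. We write $y_\pm=\max(\pm y,0)$. A hat marks a quantity computed from the approximation, so that $\widehat f=f(\hu,\hu_x)$. The constant $C$ may change from line to line, but it never depends on the approximation.

\subsection{The plain scheme}

The residual of a smooth function $\hu$ on $Q$ is $R=\ho_t+\widehat f\ho+(\widehat g\ho)_x$, as in~\cite{wy}. The periodic Green function of $1-\partial_x^2$ is
\[
K(x)=\frac{\cosh(x-\ell/2)}{2\sinh(\ell/2)}\quad(0\le x\le \ell),\qquad \|K\|_1=1,\qquad |K'|\le K\le\kappa:=K(0).
\]
In particular $|u|,|u_x|\le\kappa\|\omega\|_{\cM}$. Define functions of $(u,v)$ by
\[
F=\int_0^vf(u,v')\,dv',\quad G=\int_0^vg(u,v')\,dv',\quad A=ug+vG_u-F,\quad B=uf+vF_u-G,
\]
and put $P[u]=K'*A(u,u_x)+K*B(u,u_x)$. For smooth $u$ the chain rule gives
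\begin{equation}\label{chain}
f\omega=uf+u_xF_u-\partial_xF,\qquad g\omega=ug+u_xG_u-\partial_xG .
\end{equation}
Hence $R=(1-\partial_x^2)(\hu_t+\widehat G)+\partial_x\widehat A+\widehat B$, that is,
\begin{equation}\label{hj}
\hu_t+G(\hu,\hu_x)+P[\hu]=\rho,\qquad \rho:=K*R .
\end{equation}
A {\it solution} of (\ref{pde}) is a Lipschitz function $u$ on $Q$ with $u(\cdot,0)=u_0$ and $\sup_t\|\omega(t)\|_{\cM}<\infty$, such that $u_t+G(u,u_x)+P[u]=0$ almost everywhere. This is the weak form of~\cite{ar}.

We have $\partial_xP=K*A-A+K'*B$. So if $u,u_x,\hu,\hu_x$ are bounded by $M$, then
\begin{equation}\label{P}
\|P[u]\|_{W^{1,\infty}}+\|P[\hu]\|_{W^{1,\infty}}\le C_M,\qquad \|P[\hu]-P[u]\|_{W^{1,1}}\le C_M\|\hu-u\|_{W^{1,1}} .
\end{equation}
Young's inequality and $\rho_{xx}=\rho-R$ give
\begin{equation}\label{rho}
\|\rho\|_{W^{1,1}}\le2\|R\|_1,\qquad \|\rho\|_\infty+\|\rho_x\|_\infty\le2\kappa\|R\|_1,\qquad \|\rho_{xx}\|_p\le2\|R\|_p .
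\end{equation}
Multiplying the definition of $R$ by $\operatorname{sgn}\ho$, we also get
\begin{equation}\label{mass}
\frac d{dt}\|\ho\|_1=\int_\T\big(R\operatorname{sgn}\ho-\widehat f\,|\ho|\big)\,dx\quad\text{for a.e. }t .
\end{equation}

A {\it plain network} is a $\tanh$ network of any size with inputs $\cos(2\pi x/\ell)$, $\sin(2\pi x/\ell)$ and $t$, so it is exactly periodic. Networks with one hidden $\tanh$ layer are dense in $C^k$ on compact sets~\cite[Theorem 4.1]{pinkus}. Plain networks are therefore dense in $C^3(Q)$. With $\omega_0=u_0-u_0''$, we use the loss
\begin{equation}\label{loss}
\cL(\hu)=\|\hu(0)-u_0\|_{W^{1,1}}+\big(\|\ho(0)\|_1-\|\omega_0\|_{\cM}\big)_++\|R\|_{L^1(Q)} .
\end{equation}
The middle term penalizes oscillation of the initial slope. No values of $u$ at positive times are needed, whereas the loss of~\cite{wy} uses boundary and final values.

\subsection{The crest-fitted scheme}

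Fix a number $N\ge1$ of crests. Indices are cyclic, with $q_{N+1}=q_1+\ell$. A {\it configuration} consists of $C^3$ functions $q_i(t)$ and $U_i(z,t)$, for $z\in[0,1]$, $t\in[0,T]$ and $1\le i\le N$, such that
\[
d_i:=q_{i+1}-q_i>0,\qquad U_i(1,t)=U_{i+1}(0,t).
\]
It represents the continuous function $u$ with $u(X_i(z,t),t)=U_i(z,t)$, where $X_i=q_i+zd_i$. Omitting $t$, set
\[
V_i=\frac{\partial_zU_i}{d_i},\qquad n_i=d_iU_i-\partial_zV_i,\qquad \mu_i=V_{i-1}(1)-V_i(0),\qquad
\lambda_i=\frac{g(U_i,V_i)-\partial_tX_i}{d_i}.
\]
Thus $V_i$ is the slope and $\lambda_i$ is the transport speed in the coordinate $z$. The momentum consists of $n_i\,dz$ between the crests and a point mass $\mu_i$ at each $q_i$. Let $\bar g_i=\int_0^1g(U_i(0),V_i(0)+\theta\mu_i)\,d\theta$, and define $\bar f_i$ in the same way. The four residuals are
\begin{equation}\label{res}
\begin{aligned}
r_i&=\partial_tn_i+\partial_z(\lambda_in_i)+f(U_i,V_i)n_i,\\
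r_i^q&=\dot q_i-\bar g_i,\\
r_i^\mu&=\dot\mu_i+\mu_i\bar f_i+(\lambda_in_i)(0)-(\lambda_{i-1}n_{i-1})(1),\\
r_i^e&=\big(\lambda_i(0)\big)_+|n_i(0)|+\big(\lambda_{i-1}(1)\big)_-|n_{i-1}(1)| .
\end{aligned}
\end{equation}
The right sides of (\ref{chain}) have point masses $\mu_i\bar f_i$ and $\mu_i\bar g_i$ at $q_i$. With this meaning of $f\omega$ and $g\omega$, the left side of (\ref{pde}) equals $r_i/d_i$ between the crests, and its singular part is $\sum_i(r^\mu_i\delta_{q_i}-\mu_ir_i^q\delta'_{q_i})$. So $u$ is a solution when the first three residuals vanish.

The condition $r_i^e=0$ says that a crest may absorb momentum but does not emit any. We call a configuration {\it admissible} if all four residuals vanish. When $g=g(u)$, the fourth condition follows from the second. For any $f$ and $g$, a {\it multi-peakon} of~\cite{ar},
\begin{equation}\label{multi}
u=\sum_{j=1}^N\mu_j(t)K(x-q_j(t)),\qquad \dot q_i=\bar g_i,\qquad \dot\mu_i=-\mu_i\bar f_i,
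\end{equation}
has $n_i=0$, so it is admissible while its crests are distinct. The case $N=1$ with $f$ odd in $u_x$ gives (\ref{pp}).

A {\it fitted network} of width $W$ is a configuration of the form
\begin{equation}\label{fit}
\widehat q_i=a_i+c_it+y_i(t),\qquad \widehat U_i=Y_i(z,t)+z\big[Y_{i+1}(0,t)-Y_i(1,t)\big],
\end{equation}
where $a_i,c_i$ are parameters and each $y_i,Y_i$ has one hidden layer of at most $W$ $\tanh$ neurons. The last term enforces continuity. Let $u$ be an admissible configuration, write $\Delta q_i=\widehat q_i-q_i$ and so on, and put
\[
D(t)=\sum_i\big(\|\Delta n_i\|_{L^1(0,1)}+|\Delta\mu_i|+|\Delta q_i|\big).
\]
The fitted loss, which again involves only the initial datum of $u$, is
\begin{equation}\label{lossc}
\cL_c=D(0)+\sum_i\int_0^T\big(\|\widehat r_i\|_{L^1(0,1)}+|\widehat r_i^{\,q}|+|\widehat r_i^{\,\mu}|+\widehat r_i^{\,e}\big)\,dt .
\end{equation}
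To define the sampled loss $\cL_c^h$, divide each domain of integration into pieces of diameter at most $h$. Evaluate the integrand at one point of each piece, and weight it by the measure of that piece.

\section{The certified peakon and periodic peakon solutions}

\subsection{The CH, DP, Novikov and generalized $b$-family equations}

We first treat equations whose transport speed does not depend on the slope.

\begin{theorem}\label{t1}
Let $g=g(u)$, let $u$ be a solution of (\ref{pde}), and put $M_0=\sup_t\|\omega(t)\|_{\cM}$.

(a) There are $\varepsilon_0,C>0$, depending only on $f,g,\ell,T$ and $u$, such that every smooth $\hu$ with $\cL(\hu)\le\varepsilon_0$ satisfies $\sup_t\|\ho(t)\|_1\le M_0+1$ and
\begin{equation}\label{est1}
\sup_{0\le t\le T}\|\hu-u\|_{W^{1,1}}\le C\big(\|\hu(0)-u_0\|_{W^{1,1}}+\|R\|_{L^1(Q)}\big)\le C\cL(\hu).
\end{equation}

(b) For every $\varepsilon>0$ there is a plain network with $\cL(\hu)+\|R\|_{L^\infty(Q)}\le\varepsilon$.
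\end{theorem}

\begin{proof}
Put $w=\hu-u$, $E(t)=\|w\|_1+\|w_x\|_1$ and $\psi=g(\hu)-g(u)$. Take $\varepsilon_0\le1/2$, so that $\|\ho(0)\|_1\le M_0+1/2$. Let $[0,t_*]$ be the largest initial subinterval of $[0,T]$ on which $\|\ho\|_1\le M_0+1$. On this interval $u,u_x,\hu,\hu_x$ are bounded by $\kappa(M_0+1)$.

{\it Step 1: the error on $[0,t_*]$.} Here $G=g(u)u_x$, so (\ref{hj}) gives
\[
w_t+g(\hu)w_x=-S,\qquad S=\psi u_x+P[\hu]-P[u]-\rho .
\]
We have $\|\psi\|_\infty+\|\psi_x\|_1\le CE$ and $\|u_{xx}\|_{\cM}\le2M_0$. The product rule, (\ref{P}) and (\ref{rho}) then yield
\[
\|S\|_1+\|S_x\|_{\cM}\le CE+2\|R\|_1,\qquad \|w_t\|_1\le CE+2\|R\|_1 .
\]
Fix $\tau\le t_*$. Let $\phi$ solve $\phi_t+g(\hu)\phi_x=0$, with $\phi(\tau)$ smooth and $|\phi(\tau)|\le1$. Then $\phi$ is smooth and $|\phi|\le1$. The function $\int w_x\phi=-\int w\phi_x$ is Lipschitz in $t$, and
\[
\frac d{dt}\int w_x\phi\,dx=\int(-w_t\phi_x+w_x\phi_t)\,dx=\int S\phi_x\,dx\le\|S_x\|_{\cM}.
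\]
Integrate in time, take the supremum over $\phi(\tau)$, and add the bound for $\|w\|_1$. This gives
\[
E(\tau)\le E(0)+\int_0^\tau\big(CE+4\|R\|_1\big)\,dt .
\]
Gronwall's inequality proves (\ref{est1}) on $[0,t_*]$.

{\it Step 2: $t_*=T$.} Let $C_f$ be the maximum of $|f|$ on the square $|u|,|v|\le\kappa(M_0+1)$. Choose a smooth $\sigma_0$ with
\[
|\sigma_0|\le1,\qquad \langle\omega_0,\sigma_0\rangle\ge\|\omega_0\|_{\cM}-\tfrac14e^{-C_fT}.
\]
Transport it by the exact solution: $\sigma_t+g(u)\sigma_x=0$, $\sigma(0)=\sigma_0$. Since $g(u)$ is Lipschitz, so is $\sigma$. Also $|\sigma|\le1$, and $\sigma$ does not depend on $\hu$. Thus
\begin{equation}\label{pair}
|\langle\ho-\omega,\sigma\rangle|=\Big|\int(w\sigma+w_x\sigma_x)\,dx\Big|\le CE .
\end{equation}
Consider $Z(t)=\int(|\ho|-\sigma\ho)\,dx$, whose integrand is nonnegative. By (\ref{loss}) and (\ref{pair}), $Z(0)\le\frac14e^{-C_fT}+C\cL$. By (\ref{mass}) and the equation for $\sigma$,
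\[
\begin{aligned}
Z'&=-\int\widehat f\,(|\ho|-\sigma\ho)\,dx+\int(\operatorname{sgn}\ho-\sigma)R\,dx-\int\psi\sigma_x\ho\,dx\\
&\le C_fZ+2\|R\|_1+CE .
\end{aligned}
\]
Step 1 now gives $Z\le\frac14+C\cL$ on $[0,t_*]$. Using (\ref{pair}) again,
\[
\|\ho\|_1=Z+\langle\ho,\sigma\rangle\le M_0+\tfrac14+C\cL .
\]
For small $\varepsilon_0$ this is at most $M_0+\frac12$. By continuity $t_*=T$, which proves (a). The same constants work on any shorter time interval.

{\it Step 3: small loss.} Let $u^\eta$ be the smooth solution whose datum is the mollification of $u_0$ at scale $\eta$ (Lemma~\ref{l1}). Its residual vanishes, $\|\omega^\eta(0)\|_1\le\|\omega_0\|_{\cM}$, and $u^\eta(0)\to u_0$ in $W^{1,1}$. For small $\eta$, part (a) gives $\|\omega^\eta(t)\|_1\le M_0+1$ at every time $t\le T$ in its lifespan. By Lemma~\ref{l1}, $u^\eta$ therefore exists on all of $[0,T]$. Moreover $\cL(u^\eta)\to0$. Both $\cL$ and $\|R\|_{L^\infty(Q)}$ are continuous on $C^3(Q)$, so the density of plain networks proves (b).
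\end{proof}

Since $W^{1,1}(\T)\subset L^\infty(\T)$, the estimate also controls the uniform and $L^2$ errors. It applies to both kinds of data used in~\cite{wy}.

\medskip
{\it Case 1.} The peakon datum $u_0=ae^{-|x|}$, $|x|\le\ell/2$, has periodic momentum $\omega_0=2a\delta_0-2ae^{-\ell/2}\delta_{\ell/2}$, which changes sign. It generates a solution (\ref{multi}) with $N=2$. Theorem~\ref{t1} holds on every interval $[0,T]$ on which that solution exists with distinct crests.

\medskip
{\it Case 2.} For the periodic peakon (\ref{pp}), Theorem~\ref{t1} holds for every $T$, $k$ and $b$.

\subsection{The mCH, mCH-CH, mCH-Novikov and generalized mCH equations}

The conclusion is reversed when the transport speed varies across the corner. Suppose that $\omega_0$ is a finite measure and that $u_0$ has a corner at $0$. Write $a=u_0(0)$ and $s^\pm=u_0'(0\pm)$, so that $s^-\neq s^+$, and put
\[
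\chi(\theta)=g\big(a,(1-\theta)s^-+\theta s^+\big),\qquad 0\le\theta\le1 .
\]

\begin{theorem}\label{t2}
(a) Suppose that $\chi$ is not nondecreasing. For every $M$ there are $c_0,C_0,\delta_0>0$ with the following property. If $0<\delta\le\delta_0$, and a smooth $\hu$ satisfies $\|\hu(0)-u_0\|_\infty\le\delta$ and $|\hu|,|\hu_x|\le M$ for $t\le C_0\delta$, then
\begin{equation}\label{floor}
\int_0^{C_0\delta}\|R\|_1\,dt\ge c_0 .
\end{equation}
Moreover, $\inf\cL>0$, where the infimum is over all smooth functions on $Q$.

(b) Let $u=U(x-ct)$ be a solution whose momentum is a finite sum of point masses, and suppose that $\chi$ is not constant. Fix $M>\max(\|U\|_\infty,\|U'\|_\infty)$ and $1\le p\le\infty$. Let $I_p(\delta)$ be the infimum of $\|R\|_{L^p(Q)}$ over plain networks with
\[
|\hu|,|\hu_x|\le M,\qquad \sup_t\|\hu-u\|_{W^{1,1}}\le\delta .
\]
Then there is $C>0$ such that, for all small $\delta$,
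\begin{equation}\label{sharp}
C^{-1}\delta^{-2+1/p}\le I_p(\delta)\le C\delta^{-2+1/p}.
\end{equation}
The lower bound holds for every smooth $\hu$ satisfying these constraints.
\end{theorem}

\begin{proof}[Proof of (a)]
By continuity there are $0<\theta_1<\theta_2<1$ with $\chi(\theta_1)-\chi(\theta_2)=:3\gamma>0$. Put $v_j=(1-\theta_j)s^-+\theta_js^+$. As $\delta\to0$, the mean slopes of $\hu(0)$ on $[-\Lambda\delta,0]$ and $[0,\Lambda\delta]$ differ from $s^-$ and $s^+$ by at most $2/\Lambda+o(1)$. Fix $\Lambda$ large. For small $\delta$, the mean value and intermediate value theorems give points
\[
-\Lambda\delta\le x_1<x_2\le\Lambda\delta,\qquad \hu_x(x_j,0)=v_j .
\]
Let these points move by $\dot x_j=g(\hu,\hu_x)(x_j,t)$. The velocity field is smooth, so they never meet. Along either curve, (\ref{hj}) and its $x$-derivative give
\[
\frac d{dt}\hu=\widehat g\hu_x-\widehat G-P[\hu]+\rho,\qquad
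\frac d{dt}\hu_x=-\widehat G_u\hu_x-\partial_xP[\hu]+\rho_x .
\]
Set $C_0=2\Lambda/\gamma$, take $\delta_0\le T/C_0$, and suppose that (\ref{floor}) fails. By (\ref{P}) and (\ref{rho}), the pair $(\hu,\hu_x)(x_j(t),t)$ stays within $C(\delta+c_0)$ of $(a,v_j)$ for $t\le C_0\delta$. If $c_0$ and $\delta_0$ are small, then $\dot x_1-\dot x_2\ge\gamma$ on this interval. The initial gap is at most $2\Lambda\delta$, so the curves meet by time $C_0\delta$. This contradiction proves (\ref{floor}).

Now let $\cL(\hu)\le1$. Then $\|\ho(0)\|_1\le\|\omega_0\|_{\cM}+1$. By (\ref{mass}) and continuity, $\|\ho\|_1\le\|\omega_0\|_{\cM}+3$ on an interval $[0,\tau_0]$, with $\tau_0>0$ independent of $\hu$. So $|\hu|,|\hu_x|\le M:=\kappa(\|\omega_0\|_{\cM}+3)$ there. Fix $\delta=\min(\delta_0,\tau_0/C_0)$. Either $\|\hu(0)-u_0\|_\infty>\delta$ or (\ref{floor}) holds. In both cases $\cL(\hu)$ exceeds a fixed positive number.
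\end{proof}

\begin{proof}[Proof of (b)]
{\it Step 1: the defect at the crest.} Work in the frame $y=x-ct$, and put $\Gamma(u,v)=G(u,v)-cv$. Away from the corners, $\Gamma(U,U')=-P[U]$. Since $P[U]$ is continuous, $\Gamma(a,s^\pm)=-P[U](0)$. The derivative $\Gamma_v(a,\cdot)=g(a,\cdot)-c$ does not vanish identically between $s^-$ and $s^+$. So there is a $v_*$ strictly between them with
\[
\Phi:=\Gamma(a,v_*)+P[U](0)\ne0 .
\]
We assume $s^+<s^-$; in the other case maxima are replaced by minima. There are $\gamma>0$ and $0<h_0<\min(1,\ell/2)$ such that
\begin{equation}\label{cone}
U(y)-v_*y\le a-\gamma|y|\qquad(|y|\le h_0).
\end{equation}
Put $w=\hu-U$ and $H=\Gamma(\hu,\hu_y)+P[U]$. Then $H=\Gamma(\hu,\hu_y)-\Gamma(U,U')$ almost everywhere, and (\ref{hj}) gives
\begin{equation}\label{weq}
w_t=-H+\rho-\big(P[\hu]-P[U]\big),\qquad \|H\|_1\le C\delta,\qquad \|w\|_\infty\le C_1\delta .
\end{equation}

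{\it Step 2: removal of the affine part.} Let $h\le h_0$. For a function $\phi$ with means $\phi^{\rm l}$ on $[-h,0]$ and $\phi^{\rm r}$ on $[0,h]$, define
\[
\Pi\phi(y)=\tfrac12(\phi^{\rm r}+\phi^{\rm l})+(\phi^{\rm r}-\phi^{\rm l})\,y/h .
\]
On $[-h,h]$ we have
\begin{equation}\label{pi1}
|\Pi\phi|\le2\min\big(\|\phi\|_\infty,\|\phi\|_1/h\big),\qquad |(\Pi\phi)'|\le2\|\phi\|_\infty/h .
\end{equation}
The operator $\Pi$ fixes affine functions. So $|\phi-\Pi\phi|$ is at most three times the uniform distance on $[-h,h]$ from $\phi$ to any affine function. Taylor's formula gives
\begin{equation}\label{pi2}
|\phi-\Pi\phi|\le3h\|\phi'\|_\infty,\qquad |\phi-\Pi\phi|\le3h^{2-1/p}\|\phi''\|_p .
\end{equation}

{\it Step 3: a tilted maximum.} Let
\[
\Psi(t)=\max_{|y|\le h}\big(\hu-\Pi w-v_*y\big).
\]
The function being maximized is smooth, and it differs from $U-v_*y$ by at most $3C_1\delta$. By (\ref{cone}), $|\Psi-a|\le3C_1\delta$. If $\gamma h>6C_1\delta$, every maximizer $y_*$ is also interior. At such a point $\hu_y=v_*+(\Pi w)_y=v_*+O(\delta/h)$ and $\hu=a+O(h+\delta)$. Hence
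\[
H(y_*,t)=\Phi+O(h+\delta/h).
\]
The function $\Psi$ is Lipschitz. At each time where it is differentiable, $\Psi'=(w_t-\Pi w_t)(y_*,t)$, because the value at the fixed point $y_*$ touches $\Psi$ from below at that time (compare~\cite{ce}). Insert (\ref{weq}), and use (\ref{P}), (\ref{rho}), (\ref{pi1}) and (\ref{pi2}):
\[
|\Psi'+\Phi|\le C(h+\delta/h)+6h^{2-1/p}\|R\|_p .
\]
Integration over $[0,T]$ gives
\[
T|\Phi|\le6C_1\delta+CT(h+\delta/h)+Ch^{2-1/p}\|R\|_{L^p(Q)} .
\]
Take $h=\Lambda\delta$ with $\Lambda$ large and fixed. For small $\delta$, the first two terms on the right sum to at most $T|\Phi|/2$. This proves the lower bound.

{\it Step 4: the upper bound.} Let $\hu$ be the spatial mollification of $u$ at scale $\eta$. Then $|\hu|,|\hu_x|<M$, and the $W^{1,1}$ error is $O(\eta)$ because $U'$ has bounded variation. The momentum is supported on a set of length $O(\eta)$, where $\ho=O(\eta^{-1})$ and $\ho_x=O(\eta^{-2})$. Since $\widehat g_x=O(\eta^{-1})$, the residual
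\[
R=(\widehat g-c)\ho_x+(\widehat f+\widehat g_x)\ho
\]
is $O(\eta^{-2})$ on that set and zero elsewhere. Choose $\eta$ proportional to $\delta$ so that the error is at most $\delta/2$. Then approximate $\hu$ in $C^3(Q)$ by a plain network.
\end{proof}

Consider (\ref{comb}) with some $\alpha_k\neq0$. Then $g(a,\cdot)$ is an even, nonconstant polynomial. At a crest with $s^+=-s^-$, the function $\chi$ is nonconstant and $\chi(0)=\chi(1)$. So both hypotheses on $\chi$ hold.

\medskip
{\it Case 1.} For the peakon datum $ae^{-|x|}$ we obtain $\inf\cL>0$. Among networks with $|\hu|,|\hu_x|\le M$, a small initial $L^2$ error implies a small uniform error. By (\ref{floor}), the mean square loss of~\cite{wy}, with its sums replaced by integrals, also has a positive infimum on that class.

\medskip
{\it Case 2.} The same statements hold for the periodic peakon (\ref{pp}). Theorems~\ref{t1} and~\ref{t2} together give
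\begin{equation}\label{dich}
\inf_{\text{plain networks}}\cL=0\quad\Longleftrightarrow\quad\alpha_k=0\ \text{ for all }k .
\end{equation}
If some $\alpha_k\ne0$, the least mean square residual at accuracy $\delta$ is of order $I_2(\delta)^2\asymp\delta^{-3}$, whatever the size of the network.

\medskip
{\it Remark.} For the quintic mCH equation with $\ell=2\pi$ and $U=a_0\cosh(x-\pi)$, formula (\ref{pp}) gives $c=a_0^4(8\cosh^4\pi+4\cosh^2\pi+3)/15$. The amplitude printed in~\cite{wy} has an extra factor $(\sinh\pi)^{-1/4}$.

\subsection{The general family of peakon equations}

The crest-fitted scheme removes the obstruction of Theorem~\ref{t2}. Part (a) below allows nonzero momentum between the crests, and it places no condition on the characteristic speeds at a crest.

\begin{theorem}\label{t3}
Let $f,g$ be smooth, and let $u$ be an admissible configuration on $[0,T]$.

(a) There are $\varepsilon_1,C>0$, depending only on $f,g,\ell,T$ and $u$, such that every configuration with $N$ crests and $\cL_c\le\varepsilon_1$ satisfies
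\begin{equation}\label{est3}
\sup_{0\le t\le T}\big(D(t)+\|\hu-u\|_{W^{1,1}}\big)\le C\cL_c .
\end{equation}

(b) Let $f,g$ be real analytic, and let $u$ be a multi-peakon (\ref{multi}). Fix $M$ larger than the $C^4$ norms of all $q_i,U_i$ and the maxima of all $1/d_i$. Let $\mathcal N_W$ be the set of fitted networks of width $W$ for which these quantities are at most $M$. There are $C,\gamma>0$ such that, for large $W$ and small $h,\eta$, every $\hu\in\mathcal N_W$ with $\cL_c^h(\hu)\le\inf_{\mathcal N_W}\cL_c^h+\eta$ satisfies
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|\hu-u\|_{W^{1,1}}\le C\big(e^{-\gamma\sqrt W}+h+\eta\big).
\end{equation}

(c) For the periodic peakon (\ref{pp}) of any equation (\ref{comb}), fitted networks with two hidden neurons attain arbitrarily small loss and error.
\end{theorem}

\begin{proof}[Proof of (a)]
Let $D_0=\min(1,\frac12\min_{i,t}d_i)$, and take $\varepsilon_1<D_0$. We work on the largest initial time interval on which $D\le D_0$. On that interval $\widehat d_i\ge d_i/2$.

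{\it Step 1: $D$ controls the coefficients.} Both configurations satisfy
\begin{equation}\label{rep}
u(x)=\sum_j\Big[\mu_jK(x-q_j)+\int_0^1K\big(x-X_j(z')\big)n_j(z')\,dz'\Big].
\end{equation}
Since $K'$ has bounded variation, the map $q\mapsto K(\cdot-q)$ is Lipschitz into $W^{1,1}(\T)$. Hence $\|\hu-u\|_{W^{1,1}}\le CD$.

Next evaluate (\ref{rep}) and its derivative at $x=X_i(z)$, $0<z<1$. For $z'\in[0,1)$ with $j+z'\ne i+z$, the difference $X_i(z)-X_j(z')$ lies in $(0,\ell)$ or in $(-\ell,0)$. Which interval it is depends only on the order of $i+z$ and $j+z'$, so it is the same for both configurations. The functions $K$ and $K'$ are Lipschitz on each interval. Therefore $\|\Delta U_i\|_\infty+\|\Delta V_i\|_\infty\le CD$.

The identities $\partial_zU_i=d_iV_i$ and $\partial_zV_i=d_iU_i-n_i$ give the same bound in $W^{1,1}(0,1)$. By the chain rule,
\[
\|\Delta f(U_i,V_i)\|_\infty+\|\Delta g(U_i,V_i)\|_{W^{1,1}}+|\Delta\bar f_i|+|\Delta\bar g_i|\le CD .
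\]
Put $\beta=D+\sum_j|\widehat r_j^{\,q}|$. Since $\Delta\dot q_i=\Delta\bar g_i+\widehat r_i^{\,q}$, we obtain
\begin{equation}\label{lam}
|\Delta\dot q_i|+\|\Delta\lambda_i\|_{W^{1,1}}+\|\Delta\lambda_i\|_\infty\le C\beta .
\end{equation}

{\it Step 2: the balance of momentum.} Subtracting the equations for $n_i$ and $\widehat n_i$ gives
\[
\partial_t\Delta n_i+\partial_z(\hl_i\Delta n_i)=\widehat r_i-\partial_z(n_i\Delta\lambda_i)-\Delta(fn_i).
\]
The exact $n_i$ is $C^1$. By (\ref{lam}), the right side has $L^1$ norm at most $\|\widehat r_i\|_1+C\beta$. Multiply by $\operatorname{sgn}\Delta n_i$ and integrate:
\[
\frac d{dt}\|\Delta n_i\|_1\le\hl_i(0)|\Delta n_i(0)|-\hl_i(1)|\Delta n_i(1)|+\|\widehat r_i\|_1+C\beta .
\]
Since $\Delta(\lambda_in_i)=\hl_i\Delta n_i+n_i\Delta\lambda_i$, the equations for the point masses give
\[
\frac d{dt}|\Delta\mu_i|\le|\hl_i(0)|\,|\Delta n_i(0)|+|\hl_{i-1}(1)|\,|\Delta n_{i-1}(1)|+|\widehat r_i^{\,\mu}|+C\beta .
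\]
When these inequalities are summed over $i$, the fluxes directed into a crest cancel. The remaining boundary terms are
\[
2\sum_i\Big[\big(\hl_i(0)\big)_+|\Delta n_i(0)|+\big(\hl_i(1)\big)_-|\Delta n_i(1)|\Big].
\]
At $z=0$, admissibility gives $(\lambda_i)_+|n_i|=0$, and so
\[
(\hl_i)_+|\Delta n_i|\le(\hl_i)_+|\widehat n_i|+|\Delta\lambda_i|\,|n_i| .
\]
The same holds at $z=1$ with negative parts. The boundary terms are thus at most $2\sum_i\widehat r_i^{\,e}+C\beta$.

{\it Step 3: conclusion.} Adding the bound for $\Delta\dot q_i$, we find that for almost every $t$
\[
D'\le CD+C\sum_i\big(\|\widehat r_i\|_1+|\widehat r_i^{\,q}|+|\widehat r_i^{\,\mu}|+\widehat r_i^{\,e}\big).
\]
Gronwall's inequality gives $D\le C\cL_c$. If $C\varepsilon_1<D_0$, continuity shows that the interval is all of $[0,T]$. Step 1 then gives (\ref{est3}).
\end{proof}

\begin{proof}[Proof of (b) and (c)]
While the $d_i$ are bounded below, each integrand in (\ref{lossc}) is a locally Lipschitz function of $z$ and of the derivatives of the configuration up to order three. This has two consequences. First, a configuration within a small distance $\varepsilon$ of $u$ in $C^3$ has $\cL_c\le C\varepsilon$. Second, the integrands are uniformly Lipschitz in $(z,t)$ on $\mathcal N_W$. So $|\cL_c-\cL_c^h|\le Ch$ there, with $C$ independent of $W$.

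In (b), the system (\ref{multi}) is analytic while the crests are distinct. Thus $q_i$, $\mu_i$ and $U_i=\sum_j\mu_jK(X_i-q_j)$ extend analytically to neighbourhoods of their closed domains. Lemma~\ref{l2} provides networks $y_i,Y_i$ that approximate $q_i,U_i$ in $C^4$ with error $Ce^{-\gamma\sqrt W}$. The correction in (\ref{fit}) has the same order, because $U_{i+1}(0)=U_i(1)$. For large $W$ we obtain $u_W\in\mathcal N_W$ with $\cL_c(u_W)\le Ce^{-\gamma\sqrt W}$. Hence
\[
\cL_c(\hu)\le\cL_c^h(u_W)+\eta+Ch\le C\big(e^{-\gamma\sqrt W}+h+\eta\big),
\]
and (\ref{rate}) follows from (a).

For (c), take $N=1$, $\widehat q_1=ct$ and $y=\ell(z-\frac12)$. The single neuron
\[
e_\varepsilon(y)=\frac1{2\varepsilon}\Big(1+\tanh\frac{y+\log\varepsilon}2\Big)=\frac{e^y}{1+\varepsilon e^y}
\]
differs from $e^y$ by $O(\varepsilon)$ in $C^3$ on bounded intervals. Put
\[
\widehat U_1=\frac{a\,[e_\varepsilon(y)+e_\varepsilon(-y)]}{2\cosh(\ell/2)} .
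\]
This function has equal values at $z=0$ and $z=1$, and it is within $O(\varepsilon)$ of the exact profile in $C^3$. So $\cL_c=O(\varepsilon)$, and the error is $O(\varepsilon)$ by (a).
\end{proof}

For every equation (\ref{comb}), part (b) covers the peakon datum of Case 1, as long as its two crests exist and remain distinct. It covers the periodic peakon of Case 2 for every $T$.

\section{Conclusions and discussions}

The equations tested in~\cite{wy} fall into two classes. For the generalized $b$-family, the usual residual can be made arbitrarily small, and the loss (\ref{loss}) certifies the peakon. Once an mCH term is present, the integrated residual diverges at the rate (\ref{sharp}) as the accuracy improves. This is compatible with the computations of~\cite{wy}, which have errors of a few percent and sample the residual at finitely many points. The crest-fitted scheme has a linear error bound for both classes and for the rest of the family (\ref{pde}).

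Our results concern loss functions and their near-minimizers. We do not prove that a particular optimizer finds one, and we report no computations. The constants depend on the exact solution and on $T$, and Theorem~\ref{t1}(b) gives no rate in the width. Theorem~\ref{t3} assumes that an admissible solution exists, as it does for multi-peakons before a collision. Collisions of crests and the problem on the whole line are not treated.

\section*{Appendix A.\ Two auxiliary lemmas}

The first lemma uses the standard Lagrangian method (compare~\cite{gl2}). The second uses the construction of Mhaskar~\cite{mhaskar}.

\begin{lemma}\label{l1}
Let $g=g(u)$ and $u_0\in C^\infty(\T)$. Then (\ref{pde}) has a smooth solution on an interval $[0,T^*)$, where either $T^*=\infty$ or $\|\omega(t)\|_1$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
Let $K_0$ be the entire function that equals $K$ on $[0,\ell]$. For periodic functions $X(\xi)-\xi$ and $n(\xi)$, set
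\[
U(\xi)=\int_0^\ell K_0\big(X(\xi)-X(\xi-\zeta)\big)\,n(\xi-\zeta)\,d\zeta ,
\]
and define $V$ in the same way with $K_0'$. Consider the system
\[
X_t=g(U),\qquad n_t=-f(U,V)\,n,\qquad X(\xi,0)=\xi,\qquad n(\xi,0)=\omega_0(\xi).
\]
For each $k\ge1$, its right side is bounded and Lipschitz on bounded sets of $C^k\times C^k$. So a solution exists for as long as this norm stays bounded. With $J=X_\xi$, differentiation gives
\[
U_\xi=JV,\qquad V_\xi=JU-n,\qquad J_t=g'(U)VJ .
\]
Thus $J>0$. Put $\omega=(n/J)\circ X^{-1}$ and $u=K*\omega$. Then $U=u\circ X$ and $V=u_x\circ X$, the function $u$ solves (\ref{pde}), and $\|\omega\|_1=\|n\|_1$.

Suppose that $\|\omega\|_1$ is bounded on a finite time interval. Then so are $U$ and $V$, and hence $J$, $1/J$ and $n$. The $j$th derivatives of $U,V$ are polynomials in $U,V$ and the derivatives of $J,n$ of order less than $j$. By induction, $\partial_\xi^j(J,n)$ solves a linear equation with bounded coefficients and a bounded source. All $C^k$ norms therefore stay bounded. So the lifespan does not depend on $k$, and it can be finite only if $\|\omega\|_1$ is unbounded.
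\end{proof}

\begin{lemma}\label{l2}
Let $\phi$ be real analytic near $[0,1]\times[0,T]$. There are $C,\gamma>0$ such that, for every $W$, some network with one hidden layer of at most $W$ $\tanh$ neurons is within $Ce^{-\gamma\sqrt W}$ of $\phi$ in $C^4$. If $\phi$ depends only on $t$, the network can be chosen to depend only on $t$.
\end{lemma}

\begin{proof}
The Chebyshev coefficients of $\phi$ decay geometrically, and the $C^4$ norms of the Chebyshev polynomials grow polynomially. So some polynomial of total degree at most $m$ is within $Ce^{-\gamma m}$ of $\phi$ in $C^4$.

By a Vandermonde determinant, the powers $(z+jt)^k$, $0\le j\le k$, span the homogeneous polynomials of degree $k$. The polynomial can thus be written as $\sum_{j=0}^mp_j(z+jt)$ with $\deg p_j\le m$. If $\phi$ depends only on $t$, a single polynomial in $t$ is used instead.

Choose $\theta$ at which neither $\tanh$ nor any of its derivatives vanishes. On bounded intervals, in $C^4$,
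\[
y^k\tanh^{(k)}(\theta)=\lim_{\eta\to0}\eta^{-k}\sum_{i=0}^k(-1)^{k-i}\binom ki\tanh(\theta+i\eta y).
\]
Each $p_j$ is therefore a $C^4$ limit of networks with $m+1$ neurons. Hence $(m+1)^2$ neurons suffice, and we take $m=\lfloor\sqrt W\rfloor-1$.
\end{proof}

\end{document}
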